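\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

{\theoremstyle{definition}\newtheorem{df}{Definition}[section]}
{\theoremstyle{definition}\newtheorem{ex}[df]{Example}}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{thm}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[RIGIDITY OVER HIGHLY NEIGHBORLY POLYTOPES]{ON THE COHOMOLOGICAL RIGIDITY OF QUASITORIC MANIFOLDS OVER HIGHLY NEIGHBORLY POLYTOPES}
\author{Claude}
\date{Autonomous unpublished manuscript}

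\begin{document}

\begin{abstract}
Let $P$ be a simple polytope which is not a wedge, and suppose that any $k$ of its $m$ facets meet, where $k\geq 12\log_2m+17$.
We prove that every isomorphism from the integral cohomology ring of a quasitoric manifold over $P$ to that of an arbitrary quasitoric manifold
is induced by a weakly equivariant homeomorphism.
For wedges as well, the cohomology ring determines the polytope and the associated small cover as soon as $m\leq 2^{k-1}+k$.
We also classify small covers over such polytopes up to homotopy equivalence, under a similar exponential bound on $m$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A quasitoric manifold, in the sense of Davis and Januszkiewicz \cite{DJ91}, is a closed $2n$-manifold on which $T^n$ acts locally standardly with a simple $n$-polytope $P$ as the orbit space.
Up to weakly equivariant homeomorphism, it is described by $P$ and an integer matrix, the characteristic matrix.
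The \textit{cohomological rigidity problem} of Masuda and Suh \cite{MS08} asks whether its topological type can be read from its integral cohomology ring.

Following Hasui \cite{Has15}, we write $\M_P$, $\M_P^{\rm homeo}$ and $\M_P^{\rm coh}$ for the sets of quasitoric manifolds over $P$ up to
weakly equivariant homeomorphism, homeomorphism, and graded isomorphism of the integral cohomology rings.
The problem is then to understand the two natural surjections
\[ \M_P\longrightarrow\M_P^{\rm homeo}\longrightarrow\M_P^{\rm coh}. \]

Fu, Gong, Ivanov and Li \cite{FGIL26} recently found toric manifolds which have isomorphic cohomology rings and are not homotopy equivalent.
So rigidity fails in general, and one wants to know what makes it hold.
Affirmative answers are known for several particular families, among them
quasitoric manifolds with second Betti number two \cite{CPS12},
those over three-dimensional Pogorelov polytopes \cite{BEMPP17},
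Bott manifolds \cite{CHJ25}, and toric Fano fourfolds \cite{Cho26}.
Our starting point is the following result on the dual cyclic polytopes $C^n(m)^*$.

\begin{thm}[\cite{Has15}]\label{thm:Hasui}
For $P=C^4(7)^*$ and $P=C^5(8)^*$, the map $\M_P\rightarrow\M_P^{\rm coh}$ is bijective.
\end{thm}

This was proved by listing all characteristic matrices and comparing the rings.
The conclusion is stronger than cohomological rigidity, because the ring determines even the torus action.
It fails for $C^3(6)^*$.

Let us call a simple polytope \textit{$k$-neighborly} if any $k$ of its facets have a common point,
and \textit{wedge-free} if for any two facets there is a vertex lying on neither of them.
For a $2$-neighborly polytope, the latter condition says that it is not a wedge, that is, it is a seed in the sense of \cite{CP17}.
The polytope $C^n(m)^*$ is $\lfloor n/2\rfloor$-neighborly.
We will show that an amount of neighborliness which is only logarithmic in the number of facets forces the conclusion of Theorem \ref{thm:Hasui}
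for every wedge-free polytope.

The \textit{facet classes} of a quasitoric manifold $M$ are the classes $x_1,\ldots,x_m\in H^2(M;\Z)$ dual to the preimages of the facets.
They are defined up to sign.

\begin{thm}\label{thm:main}
Let $M$ be a quasitoric manifold over a $k$-neighborly simple polytope $P$ with $m$ facets, where
\[ k\geq 12\log_2 m+17. \]
Assume that $P$ is wedge-free or, more generally, that the facet classes of $M$ are pairwise distinct modulo $2$.
Then, for any quasitoric manifold $M'$, every graded ring isomorphism $H^*(M;\Z)\rightarrow H^*(M';\Z)$ is induced by a weakly equivariant homeomorphism $M'\rightarrow M$.

In particular, if $P$ is wedge-free, both maps $\M_P\rightarrow\M_P^{\rm homeo}\rightarrow\M_P^{\rm coh}$ are bijective.
\end{thm}

Nothing is assumed on $M'$ or its polytope, there is no bound on the entries of the characteristic matrices,
and the isomorphism is not assumed to preserve any characteristic class.
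The theorem applies to a large class of manifolds.
For instance, it covers all quasitoric manifolds over the large transportation polytopes of Example \ref{ex:transport}.
Moreover, every quasitoric manifold occurs as the preimage of a face in one which satisfies its hypotheses (Proposition \ref{prop:universal}).
The logarithmic order is the right one: the theorem becomes false if $12$ is replaced by a constant smaller than $1$ (Example \ref{ex:Clifford}).
The condition on the facet classes cannot be dropped either (Example \ref{ex:PTE}).

\begin{cor}\label{cor:toric}
Let $X$ and $X'$ be smooth projective toric varieties, and suppose that $X$ satisfies the hypotheses of Theorem $\ref{thm:main}$.
Then every graded ring isomorphism $H^*(X;\Z)\rightarrow H^*(X';\Z)$ preserving the first Chern class is induced by an isomorphism of toric varieties.
\end{cor}

Cho, Lee, Masuda and Park \cite{CLMP20} conjectured that any two smooth toric Fano varieties related by such a ring isomorphism are isomorphic.
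Corollary \ref{cor:toric} confirms this in our range, where the Fano condition turns out to be unnecessary.
It does not settle the conjecture in general.
Likewise, our method needs $k$ to be large, and it does not reprove Theorem \ref{thm:Hasui}, where $k=2$.

Choi, Panov and Suh \cite{CPS10} studied when the cohomology ring determines the polytope.
For this question we need no condition on the facet classes.
By the \textit{real locus} of a quasitoric manifold we mean the small cover given by its characteristic matrix modulo $2$.

\begin{thm}\label{thm:mod2}
Let $M$ be a quasitoric manifold over a $k$-neighborly simple polytope $P$ with $m\leq 2^{k-1}+k$ facets, where $k\geq 2$,
and let $M'$ be a quasitoric manifold over $P'$.
Then any graded ring isomorphism $H^*(M;\Z)\rightarrow H^*(M';\Z)$ matches the facet classes modulo $2$.
If there is one, then $P$ and $P'$ are combinatorially equivalent,
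and the real loci of $M$ and $M'$ are weakly equivariantly homeomorphic.
\end{thm}

For small covers, the mod $2$ cohomology ring is too weak an invariant, even over products of two simplices \cite{Mas10}.
The homotopy type is sufficient.
Let $a(k)$ be the number of integers $j$ with $0<j\leq k$ and $j\equiv 0,1,2,4\bmod 8$.

\begin{thm}\label{thm:small}
Let $N$ be a small cover over a $k$-neighborly simple polytope with $m\leq 2^{a(k)}+k$ facets, where $k\geq 2$.
Then any small cover which is homotopy equivalent to $N$ is weakly equivariantly homeomorphic to $N$.
\end{thm}

Let us indicate how Theorem \ref{thm:main} is proved.
The cohomology ring of a quasitoric manifold determines its $K$-theory, a fact which Hasui and Kishimoto \cite{HK16} used to study stable homotopy types.
Consequently the quotient $u$ of the Todd classes of $M'$ and $M$ is integral in the sense of $K$-theory.
Extracting congruences from such an integrality is a classical idea, going back to Atiyah and Todd \cite{AT60} and Adams \cite{Ada65},
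and it gives Theorem \ref{thm:mod2}.
By itself it can only compare the facet classes modulo small numbers.
The new point is that the argument can be iterated.
If the facet classes agree modulo $2^e$, then $u$ is $2$-adically close to $1$.
Our estimate for this closeness is just strong enough to show that they agree modulo $2^{e+1}$, up to units.

The paper is arranged as follows.
Section 2 collects the facts we use.
In Section 3, we prove the integrality of $u$ and the estimate for it.
In Section 4, we turn these into congruences by evaluating power series at roots of unity.
Section 5 contains the proofs of Theorems \ref{thm:mod2} and \ref{thm:small}, and Section 6 those of Theorem \ref{thm:main} and Corollary \ref{cor:toric}.
Section 7 is devoted to examples.

\section{BASIC FACTS AND CONVENTIONS}

The material of this section is standard, and our references are \cite{DJ91} and \cite{BP15}.

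\subsection{Polytopes and characteristic matrices}
Let $P$ be a simple $n$-polytope with facets $F_1,\ldots,F_m$.
The subsets $\sigma\subseteq\{1,\ldots,m\}$ with $\bigcap_{i\in\sigma}F_i\neq\emptyset$ form a simplicial $(n-1)$-sphere $K_P$.
A \textit{characteristic matrix} on $P$ is an integer $(n\times m)$-matrix $\lambda$ such that, for each maximal simplex $\sigma$,
the submatrix $\lambda_\sigma$ formed by the columns in $\sigma$ has determinant $\pm1$.

Every quasitoric manifold is equivariantly homeomorphic to the quotient of the moment-angle manifold $\mathcal{Z}_P$ by the kernel of $\lambda\colon T^m\rightarrow T^n$,
for some characteristic matrix $\lambda$.
We fix the sign of the facet class $x_i$ by taking the first Chern class of the line bundle given by the $i$-th coordinate of $T^m$.
Changing the sign of the $i$-th column of $\lambda$ changes the sign of $x_i$ and does not affect the $T^n$-manifold.
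Small covers are described in the same way by matrices over $\Z/2$ and the real moment-angle manifold ${}_\R\mathcal{Z}_P\subseteq[-1,1]^m$.

\subsection{Cohomology}
For $\sigma\subseteq\{1,\ldots,m\}$, put $x_\sigma:=\prod_{i\in\sigma}x_i$.

\begin{thm}[Davis and Januszkiewicz]\label{thm:DJ}
Let $M$ be a quasitoric manifold over $P$ with characteristic matrix $\lambda$, and put $H:=H^2(M;\Z)$.
\begin{enumerate}
\item[$(1)$] The classes $x_1,\ldots,x_m$ generate $H$, and the rows of $\lambda$ form a basis of the linear relations among them.
In particular, for each maximal simplex $\sigma$, the $x_i$ with $i\notin\sigma$ form a basis of $H$.
\item[$(2)$] $H^*(M;\Z)=\Sym(H)/(x_\sigma\mid\sigma\notin K_P)$. This ring is torsion-free, and it is additively generated by the $x_\sigma$ with $\sigma\in K_P$.
If $\sigma$ is maximal, $x_\sigma$ generates $H^{2n}(M;\Z)$.
\item[$(3)$] The Betti numbers of $M$ determine the number of simplices of $K_P$ in each dimension.
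\end{enumerate}
The corresponding statements hold for small covers, with coefficients in $\Z/2$ and with $x_i$ of degree one.
\end{thm}

By (1), each $x_i$ is primitive, and the $x_i$ are pairwise distinct modulo $2$ if $P$ is wedge-free.
By (3), the cohomology ring determines $n$ and $m$, and also whether $P$ is $k$-neighborly.

\begin{lem}\label{lem:criterion}
Let $M$ and $M'$ be quasitoric manifolds over $P$ and $P'$, and let $\phi\colon H^*(M;\Z)\rightarrow H^*(M';\Z)$ be a graded ring isomorphism.
\begin{enumerate}
\item[$(1)$] If $\phi(x_i)\equiv x'_i\bmod 2$ for all $i$, then $K_P=K_{P'}$ and the real loci are weakly equivariantly homeomorphic.
\item[$(2)$] If $\phi(x_i)=\pm x'_i$ for all $i$, then $\phi$ is induced by a weakly equivariant homeomorphism.
\end{enumerate}
Similarly, two small covers are weakly equivariantly homeomorphic if some isomorphism of their mod $2$ cohomology rings matches the facet classes.
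\end{lem}
\begin{proof}
By Theorem \ref{thm:DJ} (2), $\sigma$ belongs to $K_P$ if and only if $x_\sigma\not\equiv0\bmod 2$.
Hence $K_P=K_{P'}$ in all cases.
In (1), and in the case of small covers, the two characteristic matrices have the same row space modulo $2$, which gives the assertion.
In (2), we change signs of columns of $\lambda'$ so that $\phi(x_i)=x'_i$.
Then $\lambda'=A\lambda$ for some $A\in GL(n,\Z)$.
Thus both manifolds are the quotient of $\mathcal{Z}_P$ by the same subtorus, and this identification matches $x_i$ with $x'_i$.
\end{proof}

\subsection{Localization}
From now on $n\geq2$.
We write $\Z_2$ and $\Q_2$ for the $2$-adic integers and numbers, and $\ord$ for the valuation on an algebraic closure of $\Q_2$ with $\ord 2=1$.

\begin{df}
A \textit{frame} of $M$ is a tuple $\xi=(c_1x_1,\ldots,c_mx_m)$ of elements of $H\otimes\Z_2$, where $c_i\in\Z_2^\times$.
A \textit{relation matrix} of $\xi$ is an $(n\times m)$-matrix over $\Z_2$ whose rows form a basis of the linear relations among $\xi_1,\ldots,\xi_m$.
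\end{df}

The relation matrices are the matrices $\mu=A\lambda\operatorname{diag}(c_i)^{-1}$ with $A\in GL(n,\Z_2)$.
Fix an orientation of $K_P$, and order each maximal simplex $\sigma$ accordingly.
Define linear forms $w_{\sigma,i}$ in variables $t_1,\ldots,t_n$ by
\[ (w_{\sigma,i})_{i\in\sigma}:=\mu_\sigma^{-1}\,{}^t(t_1,\ldots,t_n),\qquad w_{\sigma,i}:=0\quad(i\notin\sigma). \]

\begin{prop}\label{prop:localization}
For any $g\in\Q_2[[X_1,\ldots,X_m]]$, the sum
\[ \sum_{\sigma\ \text{maximal}}\frac{g(w_{\sigma,1},\ldots,w_{\sigma,m})}{\det\mu_\sigma\prod_{i\in\sigma}w_{\sigma,i}} \]
belongs to $\Q_2[[t_1,\ldots,t_n]]$.
Its constant term is $\int_\mu g(\xi_1,\ldots,\xi_m)$, where $\int_\mu$ is the evaluation on the fundamental class multiplied by a unit of $\Z_2$ which does not depend on $g$.
\end{prop}
\begin{proof}
For $\xi_i=x_i$ and $\mu=\lambda$, this is the localization formula \cite{AB84} for the $T^n$-action on $M$; see \cite{Mas99} or \cite{BP15} for the weights and signs.
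Passing to a general $\mu$ multiplies $w_{\sigma,i}$ by $c_i$, makes a linear change of the variables, and multiplies every denominator by $\det A$.
\end{proof}

\subsection{Conventions}
Whenever an isomorphism $H^*(M;\Z)\cong H^*(M';\Z)$ is given, we use it to identify the two rings.
We denote the common ring by $R$ and its part of degree two by $H$.
Objects belonging to $M'$ carry a prime.

We will consider several functions $\nu$ on rings which satisfy
\[ \nu(a+b)\geq\min\{\nu(a),\nu(b)\},\qquad\nu(ab)\geq\nu(a)+\nu(b),\qquad\nu(2a)\geq\nu(a)+1. \]
For such a function and integers $e\geq j\geq0$, repeated use of $g^2-1=(g-1)^2+2(g-1)$ gives
\begin{equation}\label{eq:square}
\nu(g-1)\geq 2^{-j}\ \Longrightarrow\ \nu(g^{2^e}-1)\geq e-j+1.
\end{equation}

\section{COMPARISON OF TODD CLASSES}

No neighborliness is assumed in this section.

\subsection{Integrality}
Let $\K$ be the $\Z_2$-subalgebra of $R\otimes\Q_2$ generated by the elements $1-\exp(-x)$ with $x\in H\otimes\Z_2$.
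Let $\K_d$ be the $d$-th power of the ideal generated by these elements, so that $\K_0=\K$ and $\K_{n+1}=0$.
This is the $2$-adic $K$-theory of $M$ with its usual filtration, but we only need the fact that it is defined in terms of the ring $R$.

For a frame $\xi$ with a relation matrix $\mu$, put
\[ \eta_\tau:=\prod_{i\in\tau}\bigl(1-\exp(-\xi_i)\bigr),\qquad
\Td_\xi:=\prod_{i=1}^m\frac{\xi_i}{1-\exp(-\xi_i)},\qquad
\chi(a):=\int_\mu a\Td_\xi. \]

The map $x\mapsto1-\exp(-x)$ is $\Z_2$-linear modulo $\K_2$, and $\eta_\tau=0$ for $\tau\notin K_P$.
Hence it induces surjections $R^{2d}\otimes\Z_2\rightarrow\K_d/\K_{d+1}$.
They are bijective, because taking the component of degree $2d$ gives a left inverse.
Choose simplices $\tau$ such that the $x_\tau$ form a basis of $R\otimes\Z_2$.
Then the corresponding $\eta_\tau$ form a basis of $\K$, and those with $|\tau|\geq d$ form a basis of $\K_d$.
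We call this an \textit{adapted basis}.

By Proposition \ref{prop:localization}, for $\tau\in K_P$, the number $\chi(\eta_\tau)$ is the constant term of the power series
\begin{equation}\label{eq:S}
S_\tau:=\sum_{\sigma\supseteq\tau}\frac{1}{\det\mu_\sigma\prod_{i\in\sigma\setminus\tau}\bigl(1-\exp(-w_{\sigma,i})\bigr)},
\end{equation}
where $\sigma$ runs over maximal simplices.
We regard it as a power series in $z_j:=1-\exp(-t_j)$, and we write $\Z_2[[\mathbf z]]$ for $\Z_2[[z_1,\ldots,z_n]]$.
For $i\in\sigma$, the series $1-\exp(-w_{\sigma,i})$ belongs to $\Z_2[[\mathbf z]]$.
It has no constant term, and its linear term is non-zero modulo $2$.

\begin{lem}\label{lem:duality}
$(a,b)\mapsto\chi(ab)$ is a perfect pairing $\K\times\K\rightarrow\Z_2$, and the orthogonal complement of $\K_{d+1}$ is $\K_{n-d}$.
\end{lem}
\begin{proof}
Each factor $1-\exp(-w_{\sigma,i})$ in \eqref{eq:S} is a member of a coordinate system of $\Z_2[[\mathbf z]]$.
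So a power series over $\Q_2$ is integral if its product with such a factor is.
Clearing the denominators, we see that $S_\tau\in\Z_2[[\mathbf z]]$, and hence $\chi(\K)\subseteq\Z_2$.
We have $\K_{d+1}\K_{n-d}=0$, and the induced pairing of $\K_d/\K_{d+1}$ with $\K_{n-d}/\K_{n-d+1}$ is the Poincar\'e pairing up to a unit.
Both assertions follow.
\end{proof}

\begin{prop}\label{prop:integral}
Let $\xi$ and $\xi'$ be frames of quasitoric manifolds $M$ and $M'$ with the same cohomology ring.
Then $u:=\Td_{\xi'}/\Td_\xi$ belongs to $\K$.
\end{prop}
\begin{proof}
We have $\int_{\mu'}=c\int_\mu$ for some $c\in\Z_2^\times$, so that $\chi'(a)=\chi(cua)$.
Lemma \ref{lem:duality} for $M'$ shows that this functional is integral on $\K$.
Then Lemma \ref{lem:duality} for $M$ gives $cu\in\K$.
\end{proof}

\subsection{An estimate for congruent frames}
Fix $q=2^f$ with $f\geq2$, and put $\theta:=2/q$.
For $a\in\K$, let $\nu(a)$ be the supremum of the real numbers $r$ such that
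\[ a\in\sum_{j,d\geq0,\ j+d\theta\geq r}2^j\K_d. \]
The next proposition is the key to the iteration.

\begin{prop}\label{prop:estimate}
In Proposition $\ref{prop:integral}$, assume that $\xi'_i\equiv\xi_i\bmod 2^e$ for all $i$, where $e\geq f-1$. Then
\[ \nu(u-1)\geq\kappa:=e-f+2-\theta. \]
\end{prop}
\begin{proof}
Note that $0<\kappa\leq e$.
By Lemma \ref{lem:criterion} we have $K_P=K_{P'}$, and we use the same orientation for both.
The modules of relations among the $\xi_i$ and among the $\xi'_i$ are direct summands of $\Z_2^m$ with the same reduction modulo $2^e$.
So we can choose relation matrices with $\mu'\equiv\mu\bmod 2^e$.
Then $\det\mu'_\sigma\equiv\det\mu_\sigma$ and $w'_{\sigma,i}\equiv w_{\sigma,i}$ modulo $2^e$.

First, we compare $S_\tau$ and $S'_\tau$.
On $\Z_2[[\mathbf z]]$, put
\[ \nu_0\Bigl(\sum_\alpha c_\alpha\mathbf z^\alpha\Bigr):=\min_\alpha\,(\ord c_\alpha+|\alpha|\theta). \]
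This Gauss valuation is additive on products, so it extends to the field of fractions.
For $i\in\sigma$ we have $\nu_0(1-\exp(-w_{\sigma,i}))=\theta$.
Applying \eqref{eq:square} to $g=\exp((w_{\sigma,i}-w'_{\sigma,i})/2^e)$ and $j=f-1$, we obtain
\[ \nu_0\bigl(\exp(-w'_{\sigma,i})-\exp(-w_{\sigma,i})\bigr)\geq e-f+2=\kappa+\theta. \]
Thus each term of \eqref{eq:S} has valuation $-(n-|\tau|)\theta$,
and its ratio to the corresponding term of $S'_\tau$ differs from $1$ by an element of valuation at least $\kappa$.
Hence $\nu_0(S'_\tau-S_\tau)\geq\kappa-(n-|\tau|)\theta$.
Since $S'_\tau-S_\tau\in\Z_2[[\mathbf z]]$, taking the constant term gives
\begin{equation}\label{eq:genus}
\ord\bigl(\chi'(\eta'_\tau)-\chi(\eta_\tau)\bigr)\geq\kappa-(n-|\tau|)\theta.
\end{equation}

Next, \eqref{eq:square} applied in $\K$ gives $\nu(\exp(-\xi'_i)-\exp(-\xi_i))\geq\kappa+\theta$, and therefore $\nu(\eta'_\tau-\eta_\tau)\geq\kappa+|\tau|\theta$.
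Since $\chi'$ is integral and $\K_{n+1}=0$, we have $\ord\chi'(a)\geq\nu(a)-n\theta$ for all $a\in\K$.
Together with \eqref{eq:genus}, this yields
\begin{equation}\label{eq:functional}
\ord\bigl(\chi'(\eta_\tau)-\chi(\eta_\tau)\bigr)\geq\kappa-(n-|\tau|)\theta.
\end{equation}

Finally, let $\{\eta_\tau\}$ be an adapted basis, and $\{\eta^*_\tau\}$ its dual basis with respect to $\chi$.
By Lemma \ref{lem:duality}, $\eta^*_\tau\in\K_{n-|\tau|}$.
With $c$ as in the previous proof, we have
\[ cu-1=\sum_\tau\bigl(\chi'(\eta_\tau)-\chi(\eta_\tau)\bigr)\eta^*_\tau, \]
so \eqref{eq:functional} shows that $\nu(cu-1)\geq\kappa$.
The component of degree zero gives $\ord(c-1)\geq\kappa$, and the proposition follows.
\end{proof}

\section{CONGRUENCES AT ROOTS OF UNITY}

In this section we work in $\Q_2[[z]]$, and put $s:=1-z$ and $t:=-\log s$.
For $a\in\Z_2$, the series $s^a=\exp(-at)$ belongs to $\Z_2[[z]]$.
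Put $G_a:=(1-s^a)/a$ for $a\neq0$, and $G_0:=t$.
Given $a_1,\ldots,a_m$ and $a'_1,\ldots,a'_m$ in $\Z_2$, we consider
\begin{equation}\label{eq:U}
U:=\prod_{i=1}^m\frac{G_{a_i}}{G_{a'_i}}=1+U_1z+U_2z^2+\cdots.
\end{equation}
If $\zeta$ is a primitive $q$-th root of unity, where $q\geq2$ is a power of $2$, then $\ord(1-\zeta)=2/q$.
So we can substitute $s=\zeta$ in any element of $\Z_2[[z]]$, and $s^a$ takes the value $\zeta^a$.

\subsection{Restriction to one variable}
Neighborliness enters through the following lemma.

\begin{lem}\label{lem:restriction}
Let $\xi$ and $\xi'$ be as in Proposition $\ref{prop:integral}$, and suppose that $P$ is $k$-neighborly.
For $\beta\in\Hom(H,\Z)$, define $U$ by $a_i:=\beta(\xi_i)$ and $a'_i:=\beta(\xi'_i)$.
\begin{enumerate}
\item[$(1)$] $U_j\in\Z_2$ for $1\leq j\leq k$.
\item[$(2)$] Under the assumption of Proposition $\ref{prop:estimate}$, we have $\ord U_j+2j/q>e-f+1$ for $1\leq j\leq k$.
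\end{enumerate}
\end{lem}
\begin{proof}
Each relation in Theorem \ref{thm:DJ} (2) is a product of at least $k+1$ elements of $H$.
Hence $x\mapsto\beta(x)t$ defines a ring homomorphism $R\otimes\Q_2\rightarrow\Q_2[[z]]/(z^{k+1})$.
It sends $u$ to $U$, and $\K_d$ into the image of $z^d\Z_2[[z]]$.
So (1) follows from Proposition \ref{prop:integral}, and (2) from Proposition \ref{prop:estimate} and the inequality $\theta<1$.
\end{proof}

\subsection{The first congruence}
The next proof uses the cannibalistic classes of Bott and Adams \cite{Ada65} in an elementary form.

\begin{lem}\label{lem:first}
Assume that $U_j\in\Z_2$ for $1\leq j\leq k$.
Let $q\geq2$ be a power of $2$ such that $N:=\lfloor2(k+1)/q\rfloor\geq2$. Then
\[ \#\{i\mid a_i\in q\Z_2\}\equiv\#\{i\mid a'_i\in q\Z_2\}\mod 2^{N-2}. \]
\end{lem}
\begin{proof}
The substitution $s\mapsto s^5$ multiplies $G_a$ by $\rho_a:=1+s^a+s^{2a}+s^{3a}+s^{4a}$, also when $a=0$.
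Let $V(s)$ be the truncation of $U$ after the term $z^k$. Then
\[ V(s^5)\prod_i\rho_{a'_i}\equiv V(s)\prod_i\rho_{a_i}\mod z^{k+1}\Z_2[[z]]. \]
Substitute a primitive $q$-th root of unity $\zeta$ for $s$.
All factors become units of $\Z_2[\zeta]$, and $(1-\zeta)^{k+1}$ is divisible by $2^N$.

Since $\zeta\mapsto\zeta^5$ is an automorphism of $\Q_2(\zeta)$ over $\Q_2$, the element $V(\zeta)/V(\zeta^5)$ has norm $1$.
So does $\rho_a(\zeta)=(1-\zeta^{5a})/(1-\zeta^a)$ for $a\notin q\Z_2$.
For $a\in q\Z_2$ we have $\rho_a(\zeta)=5$, whose norm is $5^{q/2}$.
Hence, if $d$ is the difference of the two numbers in the statement, $5^{dq/2}$ is the norm of some $y\in1+2^N\Z_2[\zeta]$.

As $N\geq2$, we have $\log y\in2^N\Z_2[\zeta]$.
The trace maps $\Z_2[\zeta]$ into $(q/2)\Z_2$, because it vanishes on $\zeta^j$ for $0<j<q/2$.
Therefore $d\log5\in2^N\Z_2$.
Since $\ord\log5=2$, the lemma follows.
\end{proof}

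\subsection{The second congruence}
Lemma \ref{lem:first} says nothing when $a'_i\equiv a_i\bmod q$ for all $i$.
The following lemma takes over when the $a'_i$ are very close to the $a_i$.

\begin{lem}\label{lem:second}
Let $q=2^f$, where $f\geq2$ and $k\geq2q$.
Assume that $a'_i=a_i+2^eb_i$ with $b_i\in\Z_2$ and $e\geq f+1$, and that $\ord U_j+2j/q>e-f+1$ for $1\leq j\leq k$. Then
\[ \sum_{i\,:\,\ord a_i=f-1}b_i\equiv0\mod2. \]
\end{lem}
\begin{proof}
We evaluate the whole series $U$ at a primitive $q$-th root of unity $\zeta$.
To control the terms with $j>k$, we first bound $U$ on a larger disk.

Let $\A$ be the ring of the series $\sum c_jz^j\in\Q_2[[z]]$ with $\ord c_j+j/q\rightarrow\infty$,
and let $\nu_1$ be the minimum of $\ord c_j+j/q$.
The ring $\A$ is complete for $\nu_1$, it contains $\Z_2[[z]]$ and $t$, and the substitution $s=\zeta$ is a continuous homomorphism on it.
This substitution sends $t$ to $0$.

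Put $Q:=2q$. By \eqref{eq:square} we have $\nu_1(s^Q-1)\geq2$, and taking the logarithm gives $\nu_1(Qt)\geq2$.
Put
\[ E(X):=\frac{1-\exp(-X)}{X}=\sum_{j\geq0}\frac{(-X)^j}{(j+1)!},\qquad\text{so that}\quad G_a=tE(at). \]
Since $\ord((j+1)!)\leq j$, we have $\nu_1(E(X)-E(Y))\geq\nu_1(X-Y)-1$ whenever $\nu_1(X),\nu_1(Y)\geq2$.
In particular, $E(X)$ is then a unit of $\A$, and both it and its inverse have $\nu_1=0$.

Let $a'=a+h$ with $\ord h\geq e$. We claim that $G_{a'}/G_a\in\A$ and
\begin{equation}\label{eq:ratio}
\nu_1\Bigl(\frac{G_{a'}}{G_a}-1\Bigr)\geq e-f-1,\qquad
\frac{G_{a'}}{G_a}\Big|_{s=\zeta}=\begin{cases}a/a'&(\ord a<f),\\ 1&(\ord a\geq f).\end{cases}
\end{equation}
\begin{itemize}
\item If $\ord a\geq f+1$, then $G_{a'}/G_a=E(a't)/E(at)$ with $\nu_1(at),\nu_1(a't)\geq2$.
Since $\nu_1(ht)\geq e-f+1$, both assertions follow.
\item If $\ord a\leq f$, then $Q/a\in\Z_2$, and so $W:=(1-s^Q)/(1-s^a)$ belongs to $\Z_2[[z]]$. We have
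\[ \frac{G_{a'}}{G_a}=\frac{a}{a'}\Bigl(1+s^a\,\frac{1-s^h}{1-s^a}\Bigr)
=\frac{a}{a'}\Bigl(1+s^a\,W\,\frac hQ\,\frac{E(ht)}{E(Qt)}\Bigr). \]
The estimate follows from $\ord(a/a'-1)\geq e-f$ and $\ord(h/Q)\geq e-f-1$.
At $s=\zeta$, the series $W$ takes the value $0$ if $\ord a<f$, and the value $Q/a$ if $\ord a=f$.
This gives the stated values.
\end{itemize}

Apply \eqref{eq:ratio} with $(a,a')=(a'_i,a_i)$.
As $e-f-1\geq0$, we obtain $U\in\A$ and $\nu_1(U-1)\geq e-f-1$.
Thus, for $j>k\geq2q$,
\[ \ord U_j+2j/q\geq e-f-1+j/q>e-f+1. \]
By assumption, the same strict inequality holds for $1\leq j\leq k$.
Hence $\ord(U|_{s=\zeta}-1)>e-f+1$.
On the other hand, \eqref{eq:ratio} gives
\[ U|_{s=\zeta}=\prod_{\ord a_i<f}\Bigl(1+\frac{2^eb_i}{a_i}\Bigr)\equiv1+2^{e-f+1}\sum_{\ord a_i=f-1}b_i\mod2^{e-f+2}. \]
So the last sum is even.
\end{proof}

\section{CLASSIFICATION MODULO TWO}

\begin{lem}\label{lem:weight}
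Let $\bar x_1,\ldots,\bar x_m$ and $\bar x'_1,\ldots,\bar x'_m$ be the mod $2$ facet classes of two quasitoric manifolds, or of two small covers,
over $k$-neighborly polytopes.
Suppose that the spaces they span are identified with one $\Z/2$-vector space $V$. For $\beta\in V^*$, put
\[ \operatorname{wt}(\beta):=\#\{i\mid\beta(\bar x_i)=1\},\qquad\operatorname{wt}'(\beta):=\#\{i\mid\beta(\bar x'_i)=1\}. \]
If $\operatorname{wt}\equiv\operatorname{wt}'$ modulo an integer $D\geq m-k$, then $\bar x_i=\bar x'_i$ for all $i$ after a renumbering.
\end{lem}
\begin{proof}
For $\beta\neq0$, the indices $i$ with $\beta(\bar x_i)=1$ form a non-empty set, and the corresponding columns of the characteristic matrix add up to zero modulo $2$.
This set is therefore not a simplex, and $k+1\leq\operatorname{wt}(\beta)\leq m$.
The same holds for $\operatorname{wt}'$, so the congruence forces $\operatorname{wt}=\operatorname{wt}'$.
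Now we argue as in the usual proof of MacWilliams' equivalence theorem for codes.
The function
\[ m-2\operatorname{wt}(\beta)=\sum_i(-1)^{\beta(\bar x_i)} \]
is the Fourier transform of the multiset $\{\bar x_i\}$, and hence determines it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod2}]
By Theorem \ref{thm:DJ} (3), $P'$ is also $k$-neighborly and has $m$ facets.
Take $\xi=x$ and $\xi'=x'$ in Lemma \ref{lem:restriction} (1), and apply Lemma \ref{lem:first} with $q=2$.
We obtain $\operatorname{wt}\equiv\operatorname{wt}'\bmod2^{k-1}$.
Then Lemma \ref{lem:weight} and Lemma \ref{lem:criterion} (1) complete the proof.
\end{proof}

The proof for small covers extends the argument which Masuda \cite{Mas10} used for products of two simplices.
It rests on three known facts.
\begin{itemize}
\item The tangent bundle of a small cover is stably isomorphic to the sum of the real line bundles whose first Stiefel-Whitney classes are the facet classes \cite[Section 6]{DJ91}.
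\item A homotopy equivalence of closed smooth manifolds preserves the stable fiber homotopy type of the tangent bundle \cite{Ati61}.
\item The stable fiber homotopy class of the Hopf line bundle $\gamma$ over $\R P^k$ has order $2^{a(k)}$ \cite{Ada65}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $h\colon N\rightarrow N'$ be a homotopy equivalence to a small cover, and identify the mod $2$ cohomology rings by $h^*$.
The polytope of $N'$ is again $k$-neighborly with $m$ facets.
Write $N={}_\R\mathcal{Z}_P/\ker\lambda$.
A non-zero linear form $\beta$ on $H^1(N;\Z/2)$ gives the element $(\beta(x_i))_i$ of $\ker\lambda$, which acts on ${}_\R\mathcal{Z}_P$ as a free involution.

The cubical complex ${}_\R\mathcal{Z}_P$ contains the $k$-skeleton of $[-1,1]^m$, so it is $(k-1)$-connected.
Hence there is a map $S^k\rightarrow{}_\R\mathcal{Z}_P$ which carries the antipodal map to this involution.
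It descends to a map $g\colon\R P^k\rightarrow N$ inducing $\beta$ on the first cohomology.
The bundles $g^*TN$ and $g^*h^*TN'$ are stably isomorphic to $\operatorname{wt}(\beta)\gamma$ and $\operatorname{wt}'(\beta)\gamma$,
and they have the same stable fiber homotopy type.
Thus $\operatorname{wt}\equiv\operatorname{wt}'\bmod2^{a(k)}$, and we conclude by Lemma \ref{lem:weight} and Lemma \ref{lem:criterion}.
\end{proof}

\section{CLASSIFICATION OF QUASITORIC MANIFOLDS}

The congruences of Section 4 involve sums over all facets, and we need a way to isolate a single facet.
This is done by the halving argument which is familiar from the minimum distance of the Reed--Muller codes.
It is the source of the logarithm in Theorem \ref{thm:main}.

\begin{lem}\label{lem:isolate}
Let $x_1,\ldots,x_m\in H$ be non-zero and pairwise distinct modulo $2$, and let $\delta_1,\ldots,\delta_m\in H\otimes\Z_2$.
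Let $d\geq2\lfloor\log_2m\rfloor+4$ be even.
Suppose that there is a polynomial function $\Psi$ of degree less than $d$, with coefficients in $\Q_2$, such that
\begin{equation}\label{eq:parity}
\sum_{i=1}^m\beta(\delta_i)\binom{\beta(x_i)-1}{d-1}+\Psi(\beta)\in2\Z_2
\end{equation}
for all $\beta\in\Hom(H,\Z)$.
Then each $\delta_i$ is congruent to $0$ or $x_i$ modulo $2$.
\end{lem}
\begin{proof}
Apply to \eqref{eq:parity} the finite difference operators in arbitrary directions $\beta_1,\ldots,\beta_d\in\Hom(H,\Z)$.
Only the part $\sum_i\beta(\delta_i)\beta(x_i)^{d-1}/(d-1)!$ of degree $d$ contributes, and we obtain
\[ \sum_{i=1}^m\sum_{j=1}^d\beta_j(\delta_i)\prod_{l\neq j}\beta_l(x_i)\equiv0\mod2. \]
From now on we work in $V:=H/2H$.
The last congruence says that
\begin{equation}\label{eq:derivative}
\sum_{i=1}^m(\partial_{\delta_i}F)(x_i)=0
\end{equation}
for every product $F$ of $d$ linear forms on $V$, where $\partial_\delta$ is the formal derivative in the direction $\delta$.
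Put $S:=\{i\mid\delta_i\neq0,x_i\}$.
As $d$ is even, Euler's identity shows that the terms with $i\notin S$ vanish.

Assume that $S\neq\emptyset$.
Choose a linear form $\gamma_0$ such that $S_0:=\{i\in S\mid\gamma_0(x_i)=1\}$ is non-empty.
Suppose that $S_j\subseteq S_0$ has been defined and has at least two elements.
Take a linear form $\gamma$ which is not constant on $\{x_i\mid i\in S_j\}$.
The forms $\gamma$ and $\gamma+\gamma_0$ take the value $1$ on complementary non-empty parts of this set.
Let $\gamma_{j+1}$ be one of them for which $S_{j+1}:=\{i\in S_j\mid\gamma_{j+1}(x_i)=1\}$ has at most $\#S_j/2$ elements.
After $r\leq\lfloor\log_2m\rfloor$ steps, we reach a set $S_r=\{i_0\}$.

Since $x_{i_0}$ and $\delta_{i_0}$ are linearly independent, there is a linear form $\alpha$ with $\alpha(x_{i_0})=0$ and $\alpha(\delta_{i_0})=1$. Put
\[ F:=(\gamma_0\gamma_1\cdots\gamma_r)^2\,\alpha\,\gamma_0^{\,d-2r-3}. \]
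Then $F$ vanishes to the second order at $x_i$ for $i\in S\setminus\{i_0\}$, and $(\partial_{\delta_{i_0}}F)(x_{i_0})=1$.
This contradicts \eqref{eq:derivative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q=2^f$ be the least power of $2$ with $q\geq2\lfloor\log_2m\rfloor+4$.
Then $f\geq2$ and $q\leq4\lfloor\log_2m\rfloor+6$, so that
\[ k+1\geq3q. \]
We also have $m\leq2^{k-1}$.
By Theorem \ref{thm:mod2}, we can number the facets of $P'$ so that $x'_i\equiv x_i\bmod2$.
We prove the following statement by induction on $e\geq1$.
\begin{center}
$(*)_e$\quad There is a frame $\xi'$ of $M'$ such that $\xi'_i\equiv x_i\bmod2^e$ for all $i$.
\end{center}

We already have $(*)_1$.
Assume $(*)_e$, and write $\xi'_i=x_i+2^e\delta_i$.
We use the frame $\xi=x$ of $M$.
For $\beta\in\Hom(H,\Z)$, put
\[ a_i:=\beta(x_i),\qquad b_i:=\beta(\delta_i),\qquad a'_i:=a_i+2^eb_i. \]
Recall from Lucas' theorem that, for $a\in\Z_2$, the number $\binom{a-1}{2^j-1}$ is odd if and only if $a\in2^j\Z_2$.
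We verify the hypothesis of Lemma \ref{lem:isolate} in two cases.

\begin{itemize}
\item \textbf{Case (1)}: $e\leq f$.

By Lemma \ref{lem:restriction} (1), we can apply Lemma \ref{lem:first} with $2q$ in place of $q$.
Since $\lfloor(k+1)/q\rfloor\geq3$, it gives
\[ \sum_i\binom{a'_i-1}{2q-1}\equiv\sum_i\binom{a_i-1}{2q-1}\mod2. \]
We have $(1+X)^{a'_i-1}\equiv(1+X)^{a_i-1}(1+X^{2^e})^{b_i}\bmod2$.
Comparing the coefficients of $X^{2q-1}$, we rewrite the congruence as
\[ \sum_i\ \sum_{1\leq j<2q/2^e}\binom{b_i}{j}\binom{a_i-1}{2q-1-2^ej}\equiv0\mod2. \]
As a polynomial in $\beta$, the $j$-th term has degree at most $2q-1-(2^e-1)j$, and this bound strictly decreases with $j$.
Hence \eqref{eq:parity} holds with the even number $d=2q-2^e\geq q$.

\item \textbf{Case (2)}: $e\geq f+1$.

By Lemma \ref{lem:restriction} (2), we can apply Lemma \ref{lem:second}. It gives
\[ \sum_ib_i\left(\binom{a_i-1}{q-1}+\binom{a_i-1}{q/2-1}\right)\equiv0\mod2. \]
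Hence \eqref{eq:parity} holds with $d=q$.
\end{itemize}

In both cases, Lemma \ref{lem:isolate} shows that $\xi'_i$ is congruent to $x_i$ or $(1+2^e)x_i$ modulo $2^{e+1}$.
Dividing $\xi'_i$ by the unit $1+2^e$ where necessary, we obtain $(*)_{e+1}$.

It follows that $x_i\wedge x'_i\in\bigwedge^2H$ is divisible by every power of $2$, and so it is zero.
Since $x_i$ and $x'_i$ are primitive, $x'_i=\pm x_i$.
The theorem now follows from Lemma \ref{lem:criterion} (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
Let $x_i$ and $x'_i$ be the classes of the invariant prime divisors.
We have just shown that $x_i=\varepsilon_ix'_i$ with $\varepsilon_i=\pm1$, after a renumbering.
The equality $\sum x_i=\sum x'_i$ of the first Chern classes gives $\sum_{\varepsilon_i=-1}x'_i=0$.
Every $x'_i$ has positive degree with respect to an ample class, so this sum is empty.
Hence $x_i=x'_i$ for all $i$.
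As in Lemma \ref{lem:criterion}, the two fans have the same simplicial complex, and their ray generators differ by an element of $GL(n,\Z)$.
The resulting isomorphism of varieties matches $x_i$ with $x'_i$.
\end{proof}

\section{EXAMPLES}

\subsection{Manifolds satisfying the hypotheses}
By \cite{Has15}, there is no quasitoric manifold over $C^n(m)^*$ when $n\geq6$ and $m\geq n+3$.
In contrast, the amount of neighborliness required in Theorem \ref{thm:main} leaves room for many of them.

\begin{ex}\label{ex:transport}
For $a\geq3$, let $T_a$ be the transportation polytope of non-negative real $(a\times(a+1))$-matrices with all row sums $a+1$ and all column sums $a$.
Since $a$ and $a+1$ are coprime, the support of each vertex is a spanning tree of the complete bipartite graph.
Hence $T_a$ is simple, and by total unimodularity it is the polytope of a smooth projective toric variety $X_a$.

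By the supply-demand theorem, the entries in a set $S$ can vanish simultaneously unless $S$ contains a block $I\times J$ with
$(a+1)\,\#I>a\,(a+1-\#J)$.
This inequality forces $I$ and $J$ to be non-empty with $\#I+\#J\geq a+1$, and then $\#S\geq a$.
So $T_a$ is $(a-1)$-neighborly, and it has $a(a+1)$ facets, one for each entry.
The group $H^2(X_a;\Z)$ is the direct summand of $\Z^a\oplus\Z^{a+1}$ generated by the facet classes $x_{ij}=(\mathbf e_i,\mathbf e_j)$.

The matrix with $(i,i)$-entry $a+1-i$, with $(i,i+1)$-entry $i$, and with zeros elsewhere is a vertex.
Permuting its rows and columns, we can make any two prescribed entries positive.
Thus $T_a$ is wedge-free.

For $a\geq220$, Theorem \ref{thm:main} therefore applies to all quasitoric manifolds over $T_a$ and over $T_a\times T_a$.
The latter polytope carries infinitely many of them.
Indeed, if $\lambda$ is a characteristic matrix on $T_a$, then
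$\left(\begin{smallmatrix}\lambda&0\\ B&\lambda\end{smallmatrix}\right)$ is one on $T_a\times T_a$ for every integer matrix $B$,
and the maximal minors of these matrices are unbounded.
\end{ex}

\begin{prop}\label{prop:universal}
Every quasitoric manifold $M_0$ is the preimage of a face in a quasitoric manifold which satisfies the hypotheses of Theorem $\ref{thm:main}$.
\end{prop}
\begin{proof}
Let $K_0$ be the simplicial sphere of $M_0$, and let $m_0$ be its number of vertices.
Apply the iterated wedge construction of \cite{BBCG15}, replacing each vertex by a block of $a^2$ vertices, which we arrange as an $a\times a$ grid ($a\geq2$).
This gives a quasitoric manifold with the same second cohomology.
Its minimal non-simplices are unions of blocks, and all vertices of the $i$-th block have the facet class $x_i$.

Now perform stellar subdivisions, first at all rows of all grids and then at all columns.
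Give each new vertex the sum of the characteristic vectors of the subdivided simplex.
These are truncations of faces of the polytope, so we obtain a quasitoric manifold $M$ with $m=m_0(a^2+2a)$ facets.
The facet classes $y_\tau$ of the new vertices form a basis of a complement of $H^2(M_0;\Z)$ in $H^2(M;\Z)$.
A vertex of the $i$-th block in row $\tau$ and column $\tau'$ has the class $x_i-y_\tau-y_{\tau'}$.
So the facet classes are pairwise distinct modulo $2$.

After a subdivision at $\tau$, a set $S$ is a simplex if and only if $\tau\not\subseteq S$ and $S$ becomes an old simplex when the new vertex, if present, is replaced by $\tau$.
Start with a set of at most $a-1$ vertices and undo the subdivisions by this rule.
At each step, the current set meets the row or column in question in at most $a-1$ vertices.
At the end it contains no whole block, because $a-1$ lines and points cannot cover a grid.
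Hence the polytope of $M$ is $(a-1)$-neighborly, and the hypotheses hold for large $a$.

It remains to find $M_0$ in $M$.
Before the subdivisions, let $\sigma$ consist of all but one vertex of each block.
Its link, with the characteristic vectors taken modulo those of $\sigma$, is the characteristic data of $M_0$, and it contains at most one vertex of each block.
A simplex with these two properties survives each subdivision at $\tau$.
If $\tau\subseteq\sigma$, we replace one vertex of $\tau$ in $\sigma$ by the new vertex.
If $\tau\setminus\sigma$ is a single vertex of the link, the new vertex takes its place in the link.
In the remaining case $\sigma\cup\tau$ is not a simplex, and the link is unchanged.
\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{ex}\label{ex:Clifford}
Put $a:=k+1$, and let $L_1,\ldots,L_a$ be the line bundles over $X_a$ which correspond to the entries of the first column.
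These facets have no common point, so $V:=L_1\oplus\cdots\oplus L_a$ has a nowhere vanishing section.
Clifford multiplication by this section is an isomorphism $\bigwedge^{\rm even}V\cong\bigwedge^{\rm odd}V$.
Hence the projectivizations $M$ and $M'$ of these two bundles are diffeomorphic toric manifolds.
Their polytope $T_a\times\Delta^{2^k-1}$ is $k$-neighborly, and it has $m=2^k+(k+1)(k+2)$ facets.

Identify the cohomology rings by this diffeomorphism, and let $y$ be the relative hyperplane class.
Apart from the classes of the base, the facet classes are $y+\sum_{i\in S}x_{i1}$, where $\#S$ is even for $M$ and odd for $M'$.
All of these are distinct modulo $2$.
So the facet classes of $M$ are pairwise distinct modulo $2$, but they are not matched with those of $M'$, even modulo $2$.
Since $k/\log_2m\rightarrow1$, the constant $12$ in Theorem \ref{thm:main} cannot be replaced by a number smaller than $1$.
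The same example shows that the bound on $m$ in the first assertion of Theorem \ref{thm:mod2} is asymptotically sharp up to a factor of two.
\end{ex}

\begin{ex}\label{ex:PTE}
Let $r:=k(k+1)/2+1$.
By the pigeonhole principle, there are distinct multisets $\{p_1,\ldots,p_r\}$ and $\{p'_1,\ldots,p'_r\}$ of integers with the same power sums in degrees $1,\ldots,k$.
The bundles $\bigoplus\mathcal{O}(p_i)$ and $\bigoplus\mathcal{O}(p'_i)$ over $\C P^k$ have the same Chern classes.
This gives an isomorphism between the cohomology rings of their projectivizations which does not match the facet classes up to sign.
Here the polytope is $k$-neighborly and $m=k+1+r$ is only quadratic in $k$.
So the condition on the facet classes in Theorem \ref{thm:main} cannot be omitted.
\end{ex}

\begin{ex}[cf.\ \cite{Mas10}]
The sum of $2^{a(k)}$ copies of $\gamma$ and one trivial line bundle is a trivial bundle over $\R P^k$.
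Its projectivization is a small cover over a $k$-neighborly polytope with $2^{a(k)}+k+2$ facets, and it is diffeomorphic to $\R P^k\times\R P^{2^{a(k)}}$.
It has three distinct facet classes, while the product with its standard action has two.
So the bound in Theorem \ref{thm:small} cannot be increased by two.
\end{ex}

\end{document}
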